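# Bose-Einstein condensation in a smooth anharmonic well: finite-size corrections to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract:** For an ideal Bose gas in an exactly harmonic trap, the first few finite-size corrections to the critical temperature and the heat capacity gap are known. We derive these corrections to all orders, with error bounds, for a general smooth trap with one nondegenerate lowest point. The expansions run in powers of $N^{-1/3}$ and $\ln N$. They hold uniformly from the harmonic limit to traps that are strongly anharmonic on the scale of $k_BT_c$. The critical temperature is given explicitly through second order and the heat capacity through first order. We also expand the canonical heat capacity to all orders across the transition. In the first rubidium experiment, anharmonicity changes $T_c$ by about one part in $10^4$.

&nbsp;

The first rubidium condensate [1] was held in a time-averaged magnetic field [2] that is parabolic only near its centre. Semiclassical theory [3] predicts a critical temperature and a gap in the heat capacity for such a gas. Haugerud and Ravndal [4] summed the oscillator levels numerically for $N=20000$ atoms and found these two quantities lowered by 3% and 20%. They left open how well an oscillator represents the real trap.

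The harmonic problem has since been treated analytically. The first-order shift of $T_c$ was found in [5,6], and Mellin transforms were applied in [7]. Klünder and Pelster [8] gave $T_c$ to second order and the gap to first order for the isotropic oscillator. Noronha [9] reached third order for the temperature at fixed condensate fraction in an anisotropic oscillator, and noted that the series for $N$ can be continued. For other potentials there are a first correction from heat kernel coefficients [10] and results for quartic and power-law traps [11,12].

Beyond first order, a general trap poses a new difficulty. Both the thermal cloud and the discrete levels at the bottom of the well contribute, and their separate expansions diverge where they meet. We remove this difficulty by showing that the heat trace is a single smooth function of two scaling variables. Let us first fix the notation and recall the semiclassical result.

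We take $H=-\frac12h^2\Delta+V(\mathbf r)$ in three dimensions and assume the following.

- $V$ is smooth, and each of its derivatives grows at most polynomially.
- $V(0)=0$, $V>0$ elsewhere, and the Hessian at the origin has eigenvalues $\omega_i^2>0$.
- $V\ge c|\mathbf r|^\nu$ at large distances, for some $c>0$ and $0<\nu\le1$.

No symmetry, convexity or nonresonance condition is needed. The units are such that the atomic mass, $k_B$ and $\omega_1\omega_2\omega_3$ equal one, and $h$ is $\hbar$ in these units. Put

$$x=h/T,\qquad \Lambda=\ln(1/x),\qquad D=T\,\partial/\partial T\ \text{ at fixed }h .$$

All estimates refer to $x\to0$ and are uniform in $0<T\le T_*$, where $T_*$ is arbitrary but fixed. This includes the usual thermodynamic limit, in which the trap is dilated at fixed $T$. The end $T\to0$ is the harmonic limit.

Let $E_0<E_1\le\dots$ be the levels of $H$. For integer $a$ define

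$$\Theta(t)=\sum_{i\ge1}e^{-t(E_i-E_0)},\qquad F_a=\sum_{l\ge1}l^a\,\Theta(l/T).$$

At chemical potential $\mu=E_0$, the logarithm of the grand partition function of the excited levels is $F_{-1}$. Their total occupation has mean $N_c=F_0$ and variance $\sigma^2=F_1$. As in [4,8], $T_c$ is the temperature at which they hold all the atoms. Above $T_c$ the chemical potential moves so as to keep $N$ fixed, starting at the rate $D[(\mu-E_0)/T]=-DN_c/\sigma^2$. The critical temperature, the heat capacity just below it and the gap are therefore given by

$$N_c(T_c)=N,\qquad C^-=D(D+1)F_{-1},\qquad \Delta C=(DN_c)^2/\sigma^2 . \tag{1}$$

The semiclassical approximation replaces $\Theta(t)$ by $(ht)^{-3}K(1/t)$, where

$$K(u)=(2\pi u)^{-3/2}\int e^{-V/u}\,d^3r,\qquad K(0)=1 .$$

Writing $K_q(T)=\sum_l l^{-q}K(T/l)$ for $q\ge2$, its critical temperature $T_0$ solves

$$N=K_3(T_0)/x_0^3,\qquad x_0=h/T_0 . \tag{2}$$

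Since $uK'\ge-\frac32K$, the function $U=(3+D)K_3$ is at least $\frac32K_3>0$. Thus $T_0$ is unique, and $x_0$ is of order $N^{-1/3}$.

To go further we prove the following property of the exact spectrum.

*There is a function $g(s,u)$, smooth on the closed strip $s\ge0$, $0\le u\le T_*$ and decaying exponentially in $s$ with all its derivatives, such that for small $h$ and all $t\ge1/T_*$*

$$\Theta(t)=(ht)^{-3}\,g(ht,1/t). \tag{3}$$

The edge $s=0$ carries the Wigner-Kirkwood expansion. The edge $u=0$ carries the expansion about the oscillator, of the kind studied in [13,14]. What we need, and what Eq. (3) supplies, is smoothness at the corner together with uniformity as $s\to\infty$.

For the proof, introduce

$$V_\epsilon(y)=\epsilon^{-2}V(\epsilon y)=\int_0^1(1-\tau)\;y\cdot V''(\tau\epsilon y)\,y\;d\tau .$$

This is smooth in $(\epsilon,y)$, equals the oscillator potential at $\epsilon=0$, and obeys $V_{-\epsilon}(y)=V_\epsilon(-y)$. For bounded $\epsilon$, each derivative is bounded by a power of $1+|y|$, and $V_\epsilon\ge c(|y|^\nu-1)$. (Here and below $c>0$ may change from line to line.) With $s=ht$, $\epsilon=t^{-1/2}$ and $\mathbf r=\epsilon y$, the Feynman-Kac formula reads

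$$\mathrm{Tr}\,e^{-tH}=\frac{G(s,\epsilon)}{s^3},\qquad G=\int\frac{d^3y}{(2\pi)^{3/2}}\;\mathbb E\exp\Big(-\int_0^1V_\epsilon(y+sX_\tau)\,d\tau\Big), \tag{4}$$

where $X$ is a standard Brownian bridge. For bounded $s$ and $\epsilon$, every derivative of the integrand is at most a constant times

$$(1+|y|+\|X\|)^n\exp\big(-c|y|^\nu+c'\|X\|^\nu\big)$$

for some $n$ and $c'$. The maximum $\|X\|$ has Gaussian tails, so this bound is integrable and $G$ is smooth. The reflections $X\to-X$ and $(y,X)\to(-y,-X)$ show that $G$ is even in $s$ and in $\epsilon$.

Large $s$ requires a sharper estimate. With $\eta=\sqrt h$, the operator $H/h$ is unitarily equivalent to $H_\eta=-\frac12\Delta+V_\eta$. Its heat trace is

$$z(s,\eta)=\mathrm{Tr}\,e^{-sH_\eta}=s^{-3}G(s,\eta/\sqrt s).$$

This is continuous at $\eta=0$ for each $s>0$. By the continuity theorem for Laplace transforms, the eigenvalues $\lambda_i(\eta)$ of $H_\eta$ tend to those of the oscillator. On some interval $|\eta|\le\eta_0$, therefore, $\lambda_0$ is bounded and $\lambda_1-\lambda_0\ge c$. For $s\ge1$ it follows that

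$$0\le\theta(s,\eta):=e^{s\lambda_0}z-1\le e^{-c(s-1)}\theta(1,\eta)\lesssim e^{-cs}. \tag{5}$$

Now differentiate Eq. (4) any number of times, with $s\ge1$ and $\epsilon=\eta/\sqrt s$. Set $Y_\tau=y+sX_\tau$, so that $X_\tau=(Y_\tau-Y_0)/s$. By Hölder's inequality, the factor brought down from the exponent is bounded by a multiple of $\int_0^1(1+|Y_\tau|+|Y_0|)^n d\tau$. The weighted measure on closed paths is invariant under cyclic shifts of $\tau$, so $Y_\tau$ may be replaced by $Y_0$. Rescaling $y=\sqrt s\,q$ then gives

$$|\partial G|\lesssim s^{3+n/2}\,\mathrm{Tr}\big[(1+|q|)^ne^{-sH_\eta}\big]\le s^{3+n/2}e^{-(s-1)\lambda_0}\,\mathrm{Tr}\big[(1+|q|)^ne^{-H_\eta}\big].$$

The last trace is uniformly bounded by the domination used above, and $e^{-s\lambda_0}\le z$. Hence every derivative of $\ln z$ in $(s,\eta)$ is bounded by a power of $s$.

We combine this with the standard interpolation inequality on an interval or rectangle of fixed size,

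$$\|f\|_{C^k}\lesssim\|f\|_{C^0}^{1/2}\,\|f\|_{C^{2k}}^{1/2}. \tag{6}$$

By Eq. (5), the functions $\phi_n(\eta)=\ln z(n,\eta)-\ln z(n+1,\eta)$ converge exponentially to $\lambda_0$. Their derivatives grow only polynomially in $n$. Equation (6) makes $\sum_n\|\phi_{n+1}-\phi_n\|_{C^k}$ finite for every $k$, so $\lambda_0$ is smooth.

The bounded function $1+\theta=\exp(s\lambda_0+\ln z)$ consequently has polynomially bounded derivatives. Applying Eq. (6) to $\theta$ on $[s,s+1]\times[-\eta_0,\eta_0]$ shows that all derivatives of $\theta$ decay exponentially.

Finally, a smooth even function $f(\epsilon)$ is smooth in $u=\epsilon^2\ge0$, because $df/du=\frac12\int_0^1f''(\tau\epsilon)d\tau$ is again smooth and even. The same formula preserves the exponential bounds. Thus $G$ is smooth in $u$, while $\theta$ and $e(h)=\lambda_0(\sqrt h)=E_0/h$ are smooth in $h$. Choose a smooth cutoff $\chi(h)$ that equals one near $h=0$ and is supported in $h<\eta_0^2$, and put

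$$g(s,u)=\chi(su)\big[e^{s\,e(su)}G(s,\sqrt u)-s^3\big]. \tag{7}$$

This is smooth up to both edges. For $s\ge1$ it equals $\chi(su)s^3\theta(s,\sqrt{su})$, which has the required decay. Since $su=h$ when $s=ht$ and $u=1/t$, Eq. (3) is proved.

We can now perform the sums. Denote by $g_j(u)$ the Taylor coefficient of $s^j$ in $g$, by $g^{(m)}(s)$ that of $u^m$, and by $g_{jm}$ that of $s^ju^m$. Quantities with a negative index are zero.

Two regularizations are needed. The finite part ${\rm fp}\int_0^\infty f\,ds$ is the constant term at $w=0$ of the continuation of $\int_0^\infty s^wf\,ds$. For a smooth $\phi(u)$ with Taylor coefficients $\phi_m$, define

$$S_q[\phi](T)=\sum_{m<R}\phi_mT^m\zeta^*(q+m)+\sum_{l\ge1}l^{-q}\Big(\phi(T/l)-\sum_{m<R}\phi_m(T/l)^m\Big).$$

Here $\zeta^*=\zeta$, except that $\zeta^*(1)$ is Euler's constant $\gamma$. The value is smooth in $T$ and independent of $R$ once $R\ge2-q$. For $q\ge2$ it is just $\sum_l l^{-q}\phi(T/l)$.

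*For all integers $a$ and $n\ge1$, with $m=j+a-2$,*

$$x^3F_a=\sum_{j=\min(0,2-a)}^{n-1}x^j\Big\{S_{3-a-j}[g_j](T)+T^m\Big(g_{jm}\Lambda+{\rm fp}\!\int_0^\infty\frac{g^{(m)}(s)}{s^{j+1}}\,ds\Big)\Big\}+O(x^n\Lambda). \tag{8}$$

*The remainder keeps its order under any number of applications of $D$.*

To see this, use Eq. (3) to write $x^3F_a=\sum_l l^{a-3}g(xl,T/l)$. Choose a positive $R\ge n+a-1$ and expand

$$g=\sum_{m<R}u^mg^{(m)}(s)+u^R\,\tilde g(s,u).$$

The function $\tilde g$ is smooth and decays exponentially in $s$ with all its derivatives.

Each term with $m<R$ is $T^m$ times a sum $\sum_l l^{-q}f(xl)$, with $q=3-a+m$ and $f=g^{(m)}$. The Mellin method [15] gives, along a line far to the right,

$$\sum_l l^{-q}f(xl)=\frac1{2\pi i}\int\hat f(w)\,\zeta(q+w)\,x^{-w}dw,\qquad \hat f(w)=\int_0^\infty s^{w-1}f(s)\,ds .$$

Integration by parts shows that $\hat f$ decays faster than any power in vertical strips. Its only poles are simple ones at $w=-j$, whose residues are the Taylor coefficients $f_j$. Move the contour to ${\rm Re}\,w=-n-\frac12$ and collect these poles and the pole of $\zeta$:

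$$\sum_l l^{-q}f(xl)=\sum_{0\le j<n}f_j\,\zeta^*(q-j)\,x^j+x^{q-1}\Big(f_{q-1}\Lambda+{\rm fp}\!\int_0^\infty s^{-q}f\,ds\Big)+O(x^n\Lambda).$$

The logarithm and the constant $\gamma$ arise where two poles coincide.

In the remaining term $T^R\sum_l l^{a-3-R}\tilde g(xl,T/l)$, expand $\tilde g$ in its first argument. The error after $n$ terms is $O(x^n\sum_l l^{n+a-3-R})=O(x^n)$. The coefficient of $x^j$ is exactly the subtracted sum in $S_{3-a-j}[g_j]$. Adding the two contributions gives Eq. (8).

For the last assertion, note that $D=T\partial_T-x\partial_x$. On the Mellin remainder it only inserts polynomials in $w$. On the Taylor remainder it acts through $u\partial_u-s\partial_s$, which preserves the bounds on $\tilde g$.

The first coefficients follow from Eq. (7). Write $e(h)=e_0+e_1h+\dots$. Ordinary perturbation theory, which gives the true asymptotics of the ground state [16], yields $e_0=\frac12\sum_i\omega_i$ and

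$$e_1=\sum_{i,j}\frac{V_{iijj}}{32\,\omega_i\omega_j}-\sum_k\frac1{32\,\omega_k^2}\Big(\sum_i\frac{V_{iik}}{\omega_i}\Big)^2-\sum_{i,j,k}\frac{V_{ijk}^2}{48\,\omega_i\omega_j\omega_k(\omega_i+\omega_j+\omega_k)} .$$

The derivatives are taken at the origin along the principal axes. In Eq. (4), absorb the mean of $sX$ into $y$. Each component of the centred bridge has mean square $1/12$, so

$$G=K(u)-\tfrac1{24}s^2L(u)+O(s^4),\qquad L(u)=(2\pi u)^{-3/2}\int(\Delta V)\,e^{-V/u}d^3r .$$

Therefore

$$g_0=K,\qquad g_1=e_0K,\qquad g_2=\big(\tfrac12e_0^2+e_1u\big)K-\tfrac1{24}L .$$

On the other edge $g^{(0)}=s^3\theta_0$, where $\theta_0(s)=\prod_i(1-e^{-\omega_is})^{-1}-1$. Define

$$K_1=S_1[K],\quad L_1=S_1[L],\quad I={\rm fp}\!\int_0^\infty\theta_0\,ds,\quad J={\rm fp}\!\int_0^\infty s\,\theta_0\,ds,$$

$$b=\tfrac12e_0^2-\tfrac1{24}\sum_i\omega_i^2,\qquad W=\tfrac12e_0^2K_1-\tfrac1{24}L_1+e_1TK_2+I .$$

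Equation (8) then begins

$$\begin{aligned}
F_{-1}&=K_4x^{-3}+e_0K_3x^{-2}+O(x^{-1}),\\
N_c&=K_3x^{-3}+e_0K_2x^{-2}+(b\Lambda+W)\,x^{-1}+O(\Lambda),\\
\sigma^2&=K_2x^{-3}+(e_0\Lambda+e_0K_1+J)\,x^{-2}+O(\Lambda/x).
\end{aligned} \tag{9}$$

It remains to solve $N_c=N$. Let $T_0\le T_*/2$, and put $T=T_0e^t$, $\Lambda_0=\ln(1/x_0)$ and $v=x_0^2\Lambda_0$. For $a=0$, logarithms occur in Eq. (8) only when $j\ge2$. For $|t|\le\frac12$ we thus have

$$x_0^3N_c=\Psi(t,T_0,x_0,v)+O(x_0^n\Lambda_0),$$

with $\Psi$ smooth. At $x_0=v=0$ it is $e^{3t}K_3(T_0e^t)$, whose slope at $t=0$ is $U>0$. The implicit function theorem solves $\Psi=K_3(T_0)$ by a smooth function $t(T_0,x_0,v)$.

The exact $N_c$ increases with $T$, and $N_c-N$ changes sign within $O(x_0^n\Lambda_0)$ of this solution. This locates $\ln(T_c/T_0)$ to that accuracy. Expanding the solution in $x_0$ and $v$, and inserting it in Eqs. (1) and (8), gives our main result.

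*For every potential satisfying the three assumptions, each of $\ln(T_c/T_0)$, $C^-/N$ and $\Delta C/N$ has, for every $n$, an expansion*

$$\sum_{j<n}x_0^j\,P_j(\Lambda_0;T_0)+O(x_0^n\Lambda_0^n)\qquad(N\to\infty), \tag{10}$$

*uniformly in $T_0\le T_*/2$. The $P_j$ are polynomials in $\Lambda_0$ with coefficients smooth in $T_0$. Their degree is at most $j/2$ for $T_c$ and $C^-$, and at most $j$ for the gap. With $D_n=n+D$ and all functions evaluated at $T_0$,*

$$\ln\frac{T_c}{T_0}=t_1x_0-\frac{b\Lambda_0+W+t_1e_0D_2K_2+\frac12t_1^2D_3U}{U}\,x_0^2+O(x_0^3\Lambda_0),\qquad t_1=-\frac{e_0K_2}{U}, \tag{11}$$

$$\frac{C^-}{N}=\frac{D_3D_4K_4+x_0\,(e_0D_2D_3K_3+t_1D_3^2D_4K_4)}{K_3}+O(x_0^2\Lambda_0), \tag{12}$$

$$\frac{\Delta C}{N}=\frac{\big[U+x_0(e_0D_2K_2+t_1D_3U)\big]^2}{K_3\big[K_2+x_0(e_0\Lambda_0+e_0K_1+J+t_1D_3K_2)\big]}+O(x_0^2\Lambda_0). \tag{13}$$

The coefficient $t_1$ is what the familiar substitution $\mu=E_0$ in the phase-space integral [17] gives. The next order cannot be found that way. It involves the whole potential through $K$ and $L$, the anharmonic zero-point energy through $e_1$, and all the oscillator levels through $I$.

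Equations (11) and (13) show that, in every such trap and for large $N$, finite size lowers both $T_c$ and the gap. The relative loss in the gap is asymptotically $(e_0/K_2)\,x_0\Lambda_0$. The logarithms in Eq. (9) have coefficients $b$ and $e_0$ that depend only on the three frequencies, however anharmonic the trap may be.

The same argument covers the criterion of [9], a fixed condensate fraction $\kappa\in(0,1)$. There $(E_0-\mu)/T=\alpha=\ln(1+1/\kappa N)$, which is $O(x^3)$. The excited levels hold $\sum_{r<R}(-\alpha)^rF_r/r!$ atoms, with an error at most $\alpha^RF_R=O(x^{2R-1}\Lambda)$ for $R\ge2$. Equating this to $(1-\kappa)N$ and inverting as before gives that temperature to all orders too.

A finite system at fixed $N$ has no true discontinuity, so we should show what $T_c$ and $\Delta C$ measure in the canonical ensemble. Let $M$ be the number of atoms in the excited levels at $\mu=E_0$. As in the condensate-reservoir picture of [18], the canonical partition function with energies counted from $E_0$ is $e^{F_{-1}}P$, where $P={\rm Prob}(M\le N)$. The exact heat capacity is therefore

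$$C_N=D(D+1)(F_{-1}+\ln P).$$

Let $T/T_c$ lie in a fixed compact subinterval of $(0,2]$, and put $\xi=(N+\frac12-N_c)/\sigma$. The Dirichlet kernel gives

$$P=\frac12-\frac1{2\pi}\int_{-\pi}^{\pi}\frac{{\rm Im}\,[\psi(p)e^{-ip(N+1/2)}]}{2\sin(p/2)}\,dp,\qquad \ln\psi(p)=\sum_l\frac{\Theta(l/T)}{l}(e^{ipl}-1).$$

The term $l=1$ and Eq. (3) imply $|\psi|\le e^{-cNp^2}$. The $r$th cumulant of $M$ is $F_{r-1}$, and the Taylor remainder of order $r$ in $\ln\psi$ is at most $F_{r-1}|p|^r/r!$. By Eq. (8), $c_r=F_{r-1}/\sigma^r=O(x^{r/2}\Lambda)$ for $r\ge3$.

Substitute $p=w/\sigma$. The range $|w|>\Lambda$ contributes less than any power of $x$. On the rest we expand in $\sigma^{-2}$ and the $c_r$, and do the Gaussian integrals. Uniformly in $\xi$, this gives the Edgeworth series

$$P=\Phi(\xi)+\Phi'(\xi)\,Q_n+O(x^n),\qquad Q_n=\tfrac16c_3(1-\xi^2)+\dots \tag{14}$$

Here $\Phi$ is the normal distribution function. The polynomial $Q_n$ depends on $\xi$, $\sigma^{-2}$ and finitely many $c_r$, and each of its terms contains $\sigma^{-2}$ or some $c_r$.

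Equation (14) may be differentiated. The cumulants of the excitation energy divided by $T$ are $O(N)$, so $D^jP=O(N^j)$. The explicit terms obey the same bound. Equation (6), applied in the variable $\ln T$, bounds the first two derivatives of the remainder by $O(x^{n/2}N^2)$, and $n$ is arbitrary.

For bounded $\xi$, Eqs. (8) and (14) therefore determine $C_N$ to every order in $N^{-1/6}$ and $\ln N$. In this window $T/T_c-1=O(N^{-1/2})$, $(D\xi)^2=\Delta C+O(N^{1/2})$, $D^2\xi=O(N^{1/2})$ and $Q_n=O(N^{-1/2}\ln N)$. Hence

$$C_N=C^-+\Delta C\,(\ln\Phi)''(\xi)+O(N^{1/2}\ln N). \tag{15}$$

The function $(\ln\Phi)''$ passes from $0$ on the cold side to $-1$ on the hot side. The leading Gaussian crossover is known [19]. Equation (15) shows that its position and height are the $T_c$ and $\Delta C$ found above, with an error smaller than the first corrections in Eqs. (12) and (13).

For $\xi\ge\ln N$, Eq. (14) makes $1-P$ smaller than any power of $1/N$. By the Cauchy-Schwarz inequality, the canonical condensate number is then $N-N_c$ to the same accuracy. Every order of Eq. (8) for $N_c$ is thus a statement about the gas at fixed $N$.

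We end with the experiment. In a harmonic trap $K_q=\zeta(q)$ for $q\ge2$, $K_1=\gamma$ and $W=\gamma b+I$. In the isotropic case $I=-19/24$ and $J=\frac54+\zeta(2)$, and Eqs. (11)–(13) reduce to the results of [8].

For the trap of [4], with frequency ratio $\sqrt8$ and $N=20000$, we have $e_0=1.707$, $x_0=0.0392$ and $T_0=127.4$ nK. The first-order terms give $T_c=123.6$ nK and $C^-=10.22\,Nk_B$, while direct summation [4] gave $123.4$ nK and $10.20\,Nk_B$. The logarithm in Eq. (13) alone enlarges the denominator by 13%, which explains why the gap is so much more sensitive than $T_c$.

The full time-averaged potential, for magnetic moment $\mu_B$ and rotating field $B_0$, is

$$\frac{V}{\mu_BB_0}=\Big\langle\sqrt{1+2\rho\cos\varphi+\rho^2+Z^2}\Big\rangle_\varphi-1=\frac{\rho^2}4+\frac{Z^2}2+\frac{\rho^4}{64}+\frac{\rho^2Z^2}8-\frac{Z^4}8+\dots$$

Here $\rho$ is the radial coordinate and $Z$ is twice the axial one, both in units of the radius of the circle where the field vanishes. We smooth $V$ in a thin tube around that circle, where the adiabatic description fails in any case. The three assumptions then hold, and the Taylor coefficients of $K$ are unaffected.

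The Gaussian average of the quartic terms gives $K(u)=1-\frac58\,u/\mu_BB_0+O(u^2)$. By Eq. (2), the leading relative change of the critical temperature is

$$\frac{\delta T_0}{T_0}=\frac{5\,\zeta(4)}{24\,\zeta(3)}\,\frac{k_BT_0}{\mu_BB_0}=0.188\,\frac{k_BT_0}{\mu_BB_0}.$$

For a field of 5 G this is $7\times10^{-5}$. Anharmonicity therefore cannot account for the distance, noted in [4], between the calculated temperature and the observed value near 170 nK.

The finite-size theory of the ideal gas thus extends, at every order, from the oscillator to a general smooth well. Its coefficients are fixed by one function of two variables, which joins the phase-space integral to the oscillator spectrum. The expansions are asymptotic, with error constants that depend on the trap. Interactions, degenerate minima and aspect ratios that grow with $N$ are not covered.

&nbsp;

[1] M. H. Anderson, J. R. Ensher, M. R. Matthews, C. E. Wieman and E. A. Cornell, Science **269**, 198 (1995).

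[2] W. Petrich, M. H. Anderson, J. R. Ensher and E. A. Cornell, Phys. Rev. Lett. **74**, 3352 (1995).

[3] V. Bagnato, D. E. Pritchard and D. Kleppner, Phys. Rev. A **35**, 4354 (1987).

[4] H. Haugerud and F. Ravndal, *Bose-Einstein condensation in the harmonic oscillator potential*, arXiv preprint (September 1995).

[5] S. Grossmann and M. Holthaus, Phys. Lett. A **208**, 188 (1995).

[6] W. Ketterle and N. J. van Druten, Phys. Rev. A **54**, 656 (1996).

[7] K. Kirsten and D. J. Toms, Phys. Rev. A **54**, 4188 (1996).

[8] B. Klünder and A. Pelster, arXiv:0806.2960, Eqs. (32), (38) and (43).

[9] J. M. B. Noronha, arXiv:1603.07975.

[10] K. Kirsten and D. J. Toms, arXiv:cond-mat/9804218.

[11] S. Gautam and D. Angom, arXiv:0710.4006.

[12] A. Jaouadi, M. Telmini and E. Charron, arXiv:1011.6477.

[13] V. Guillemin, T. Paul and A. Uribe, arXiv:math/0608617.

[14] V. Guillemin, A. Uribe and Z. Wang, arXiv:1107.2960.

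[15] P. Flajolet, X. Gourdon and P. Dumas, Theor. Comput. Sci. **144**, 3 (1995).

[16] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[17] S. Giorgini, L. P. Pitaevskii and S. Stringari, Phys. Rev. A **54**, R4633 (1996).

[18] P. Navez, D. Bitouk, M. Gajda, Z. Idziaszek and K. Rzążewski, Phys. Rev. Lett. **79**, 1789 (1997).

[19] S. V. Tarasov, Vl. V. Kocharovsky and V. V. Kocharovsky, Phys. Rev. A **90**, 033605 (2014).
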